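# Equilibrium Selection by Logit Tracing: Catastrophe Theory Meets Computational Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

The logit tracing procedure of McKelvey and Palfrey selects a Nash equilibrium by following quantal response equilibria (QRE) from uniform play until exploration vanishes. It is widely used in economics and multi-agent learning, yet it is missing from the list of homotopy methods whose complexity is understood. We prove that computing the selected equilibrium is PSPACE-hard, and PSPACE-complete under a natural conditioning promise. Hardness holds in symmetric two-player games with identical interests, where an optimal equilibrium can be read off the payoff matrix. It holds even when the traced branch has no turning points and no bifurcations, consists of stable equilibria, and ends at one of two strict equilibria known in advance. We also show, unconditionally, that the branch can reverse the ranking of two actions $2^{\Omega(N)}$ times in an $N\times N$ game. The construction uses the path dependence of QRE around a cusp as a memory, so that one monotone sweep of the exploration rate runs an exponentially long reversible computation.

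## 1 Introduction

A game with several equilibria yields a prediction only once we have a rule for choosing among them. One of the most widely used rules is due to McKelvey and Palfrey (1995). Players respond to payoffs through the logit function with precision $\lambda$, so that at $\lambda=0$ they randomize uniformly. In almost every game, a unique curve of QRE, the *principal branch*, leads from this point to a Nash equilibrium as $\lambda\to\infty$. Its endpoint is the *limiting logit equilibrium* (LLE).

In behavioral game theory, this branch is fitted to experimental data and is traced numerically by the Gambit library (Turocy, 2005). In AI, $1/\lambda$ is an exploration rate, and annealing it is a way to single out one equilibrium of a large game (Gemp et al., 2022).

The cost of this selection is much less understood. Goldberg, Papadimitriou and Savani (2013) proved that the outputs of the Harsanyi–Selten tracing procedure, the Lemke–Howson algorithm and several related methods are PSPACE-complete to compute. They suggested that this is a general principle for homotopy methods. The logit homotopy is not among those they treat. Their reductions follow best responses in interpolated games, whereas a QRE has full support and solves transcendental equations.

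The strongest evidence of hardness that we know for the LLE is indirect. Generically it has index $+1$, and finding an equilibrium of that index is PPADS-complete (Kontogiannis et al., 2026). This gives no lower bound for identical-interest games. There, a largest matrix entry is an equilibrium, and even the search for a symmetric equilibrium of a symmetric game lies in CLS (Ghosh and Hollender, 2024). One might therefore hope for a simple selection criterion. Dong and Zhang (2026) give one for logarithmic tracing in pure coordination games, and ask about the logit limit in coordination games with many actions.

**Our approach & results.** We start from an idea of Leonardos and Piliouras (2020). In a potential game, learning with exploration ascends the potential plus an entropy term, and the equilibrium reached depends on how the parameters have moved around the folds and cusps of the QRE surface. Related hysteresis effects appear in Wolpert et al. (2012) and Yang et al. (2017). Leonardos and Piliouras use this geometry to explain gains and losses from exploration in $2\times2$ games. We use it to store bits.

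*Complexity of selection.* We show that the LLE is PSPACE-hard to compute in symmetric two-player identical-interest games (Theorem 3.1), with a matching upper bound for well-conditioned branches (Corollary 3.2). Our branches never turn back and never bifurcate. These are the two structural assumptions under which Gemp et al. (2022) analyze annealing, so those assumptions do not make the problem tractable.

*Geometry and learning.* The same games have principal branches with exponentially many oscillations (Theorem 3.3). This is a logit counterpart of the long Lemke–Howson paths of Savani and von Stengel (2006). The selected equilibrium survives small payoff perturbations, and it is also the limit of slowly annealed smooth Q-learning (Corollary 3.4).

Several ingredients come from elsewhere. Storing a bit in a modulated double well goes back to Landauer (1961), and the pattern of computing, copying and uncomputing to Bennett (1973). Greedy independent sets simulate circuits in Cook (1985). Geometrically separated weights are standard in local search reductions (Schäffer and Yannakakis, 1991), and iterated zigzag maps are a familiar source of oscillations (e.g., Telgarsky, 2016). Our contribution is to drive all of these with the single parameter $\lambda$, inside one symmetric matrix, while keeping the QRE stable on all of $[0,\infty)$.

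The construction is in Section 4, and all proofs are in Appendices A–C.

## 2 Preliminaries: QRE and Logit Tracing

A two-player game is a pair $(A,B)$ of rational $N\times N$ matrices, written in binary. It is a *symmetric identical-interest* game if $B=A=A^\top$. Let $\operatorname{logit}(u)_a=\exp(u_a)/\sum_{a'}\exp(u_{a'})$. A profile $(x,y)$ is a QRE at precision $\lambda\ge0$ if it is a zero of
$$\Psi(\lambda,x,y):=\big(x-\operatorname{logit}(\lambda Ay),\ y-\operatorname{logit}(\lambda B^\top x)\big).$$
We write $\mathcal Q$ for the set of all such triples $(\lambda,x,y)$, and $D\Psi$ for the Jacobian in $(x,y)$. The *principal branch* is the connected component of $\mathcal Q$ that contains the uniform profile at $\lambda=0$. If its profiles converge as $\lambda\to\infty$, their limit is the LLE.

The QRE are the interior rest points of *smooth Q-learning* (SQL). With exploration rate $1/\lambda$ and $\Sigma(x):=\operatorname{diag}(x)-xx^\top$, these dynamics read, up to a time scale,
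$$\dot x=\Sigma(x)(\lambda Ay-\ln x),\qquad \dot y=\Sigma(y)(\lambda B^\top x-\ln y).\tag{1}$$
When $B=A$, they ascend the modified potential $\Phi^H=\lambda x^\top Ay+H(x)+H(y)$, where $H$ is the Shannon entropy (Leonardos and Piliouras, 2020).

For a positive probability vector $\mu$, let $\|v\|_\mu^2:=\sum_av_a^2/\mu_a$, and let $T:=\{v:\sum_av_a=0\}$. In a symmetric identical-interest game, we say that a QRE $(\lambda,\mu,\mu)$ has *margin* $\gamma>0$ if
$$\lambda|v^\top Av|\le(1-\gamma)\|v\|_\mu^2\qquad\text{for all }v\in T.$$

**Lemma 2.1.** *A QRE with margin $\gamma$ is a nondegenerate local maximum of $\Phi^H$ and a linearly stable rest point of (1). At this QRE, $D\Psi$ is invertible and $\|D\Psi^{-1}\|_{1\to1}\le1+\lambda\max_{a,a'}|A_{aa'}|/\gamma$.*

## 3 PSPACE-Completeness and Exponential Oscillations in Identical-Interest Games

Our main result says that a principal branch with no singularity at all can decide a quantified Boolean formula.

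**Theorem 3.1 (Hardness of logit tracing).** *There is a polynomial-time algorithm that maps a quantified Boolean formula to a symmetric identical-interest game with two marked actions $a_+,a_-$, such that the following hold.*

*(i) The principal branch is the graph of an analytic map $\lambda\mapsto(\mu(\lambda),\mu(\lambda))$ on $[0,\infty)$. All its points have margin $2^{-\mathrm{poly}}$, where the polynomial is in the size of the formula.*

*(ii) Both $(a_+,a_+)$ and $(a_-,a_-)$ are strict Nash equilibria. The LLE is the first if the formula is true and the second if it is false. The selected action has probability at least $2/3$ for all $\lambda\ge10$.*

*In particular, approximating the LLE to any $\ell_\infty$ error below $1/2$ is PSPACE-hard.*

For an upper bound we exclude games in which the branch is singular or extremely close to singular. The input of the promise problem LOGIT TRACING is a two-player game, an action $a$ of player 1, and integers $\bar\lambda,\Gamma$ in binary. The promise has three parts:

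- The principal branch is the graph of a continuous function of $\lambda$ that converges to a pure profile.
- Along the branch, $\|D\Psi^{-1}\|_{1\to1}\le\Gamma$ for $\lambda\le\bar\lambda$.
- The limiting actions have probability at least $2/3$ for $\lambda\ge\bar\lambda$.

The question is whether player 1 plays $a$ in the LLE.

**Corollary 3.2.** *LOGIT TRACING is PSPACE-complete, and remains so for symmetric identical-interest games.*

The next statement is an obstruction to path following that needs no complexity assumption.

**Theorem 3.3 (Exponential oscillation).** *For every $n$ there is a symmetric identical-interest game with $O(n)$ actions and payoffs of $\mathrm{poly}(n)$ bits whose principal branch is an analytic graph of stable QRE, along which the probabilities of two fixed actions change order at least $3^{n-1}$ times.*

Finally, the selection does not depend on the exact symmetries of our games, and learning agents carry it out.

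**Corollary 3.4.** *Consider a game produced by Theorem 3.1.*

*(i) Every two-player game sufficiently close to it has the same LLE.*

*(ii) For every interior initial profile there is $\varepsilon_0>0$ such that the dynamics (1) converge to the LLE whenever $\lambda$ grows from $0$ at a constant speed $\varepsilon\in(0,\varepsilon_0)$.*

*Hence the outcome of slowly annealed SQL is PSPACE-hard to predict.*

Our payoffs have polynomially many bits but exponentially different magnitudes. We make no claim about payoffs written in unary, or about membership in PSPACE without the promise.

## 4 From Hysteresis to Computation

Two actions that discourage each other have rescaled logit probabilities of the form $z=2^{h-z'}$ and $z'=2^{h'-z}$. Over the plane of incentives $(h,h')$, the solutions form a cusp. If both incentives start low and end high, the action whose incentive rose first prevails, so the pair remembers a bit. The bit can be erased without crossing a fold by retracing the path that wrote it. We first arrange a computation in which all erasures are of this kind, and then build a game in which $\lambda$ generates the incentives.

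**A reversible schedule.** Let $\psi$ be a CNF formula in $\xi_1,\dots,\xi_n$. Define $F_{n+1}:=\psi$ and
$$F_k(\xi_{<k}):=\neg\big(F_{k+1}(\xi_{<k},0)\vee F_{k+1}(\xi_{<k},1)\big).$$
Put $\chi:=+1$ if $F_2(0)=1$, and $\chi:=-1$ otherwise. If $n$ is odd and $\xi_1$ does not occur in $\psi$, then $F_2(0)$ is the truth value of $\forall\xi_2\exists\xi_3\cdots\forall\xi_{n-1}\exists\xi_n\,\psi$. Deciding such formulas is PSPACE-complete (Stockmeyer and Meyer, 1973).

Each level $k\le n+1$ has a *local time* $t_k\in\mathbb R$. Let
$$\rho_j(t):=\min\{1,\max\{0,t-j\}\},\qquad \varphi:=12(\rho_2-\rho_7+\rho_9).$$
Thus $\varphi=0$ on $(-\infty,2]\cup[8,9]$, and $\varphi=12$ on $[3,7]\cup[10,\infty)$. We call $t=(t_1,\dots,t_{n+1})$ *consistent* if $|t_{k+1}-\varphi(t_k)|\le1$ for all $k\le n$. Any $t$ defines an assignment, with $\xi_k=0$ if $t_k<8.5$ and $\xi_k=1$ otherwise.

The *logic nodes* are listed below. A node with subscript $k$ has level $k$. Here $k\le n$, except that $\mathsf f_{n+1}$ also exists. Clause nodes have level $n+1$.

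| Node $i$ | Role | Drive $\sigma_i$ | Free when |
|---|---|---|---|
| $\mathsf v_k^0$ | $\xi_k=0$ | $\rho_1-\rho_8$ | always |
| $\mathsf v_k^1$ | $\xi_k=1$ | $\rho_8$ | always |
| $\mathsf r_k$ | relay | $\rho_3-\rho_6$ | $F_{k+1}(\xi_{<k},0)=0$ |
| $\mathsf u_k$ | memory | $\rho_4$ | $F_{k+1}(\xi_{<k},0)=1$ |
| $\bar{\mathsf u}_k$ | memory | $\rho_5$ | $F_{k+1}(\xi_{<k},0)=0$ |
| $\mathsf f_k$ | output | $\rho_{10}$ | $F_k(\xi_{<k})=1$ |
| $\mathsf c$ | one per clause | $\rho_9$ | $\xi$ violates the clause |

For each $k\le n$ there are edges
$$\mathsf r_k\mathsf f_{k+1},\quad \mathsf r_k\mathsf u_k,\quad \mathsf u_k\bar{\mathsf u}_k,\quad \mathsf f_k\mathsf u_k,\quad \mathsf f_k\mathsf f_{k+1}.$$
A clause node is adjacent to $\mathsf f_{n+1}$, and to each $\mathsf v_k^b$ such that $\xi_k=b$ satisfies the clause.

A node $i$ of level $k$ is *asleep* if $\sigma_i(t_k)=0$, *awake* if $\sigma_i(t_k)>0$, and *fully awake* if $\sigma_i(t_k)=1$. An awake node is *free* if the condition in the table holds, and *blocked* otherwise.

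As $t_k$ increases, level $k$ sets $\xi_k=0$, runs level $k+1$ forward, and copies its output into memory. It then runs level $k+1$ backward, sets $\xi_k=1$, runs it forward again, and combines the two answers.

**Lemma 4.1.** *Let $t$ be consistent. Then:*

*(i) No two free nodes are adjacent.*

*(ii) Every blocked node has a neighbor that is free and fully awake.*

*(iii) A node that is free (blocked) at $t$ is free (blocked) at all $t'$ near $t$.*

*(iv) If some node is awake, then $t_1>1$.*

**A clock.** Let $\mathcal F$ consist of $\varphi$ and the seven drives. By the Weierstrass theorem in the variable $2^{-t}$, there are an integer $J$ and rationals $\hat f_j$ such that
$$\Big|f(t)-\sum_{j=0}^J\hat f_j2^{-jt}\Big|\le\frac1{100}\qquad\text{for }f\in\mathcal F,\ t\in[-1,13].\tag{2}$$
These are absolute constants. The *clock nodes* are a source $*$ and the pairs $(k,j)$ with $1\le k\le n+1$ and $0\le j\le J$. Node $(k,j)$ will represent $2^{-jt_k}$.

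Let $\mathcal V$ be the set of clock and logic nodes, and let $L:=\max\{|\mathcal V|,L_0\}$ for a large absolute constant $L_0$. Define scales
$$\ell_*:=4L,\qquad \ell_{(k,j)}:=4(k+1)L,\qquad \ell_i:=4(n+3)L\ \text{ for logic nodes }i.$$
Define symmetric weights, zero unless listed, by
$$\omega_{*,(1,j)}=-12j,\qquad \omega_{(k,j'),(k+1,j)}=-j\hat\varphi_{j'},\qquad \omega_{(k,j),i}=6L(\widehat{\sigma_i})_j,\qquad \omega_{ii'}=-1.$$
In the third formula $i$ is a logic node of level $k$, and in the fourth $ii'$ is an edge. Put $W_{ii'}:=\omega_{ii'}2^{\min\{\ell_i,\ell_{i'}\}}$.

The *cost* of a node is $b_i:=\ell_i$ for clock nodes and $b_i:=\ell_i+5L$ for logic nodes. Set $\kappa_*:=L$, and $\kappa_i:=1$ on the rest of $\mathcal V$. Let $d_i$ be $+1$ at $\mathsf u_1$, $-1$ at $\bar{\mathsf u}_1$, and $0$ elsewhere.

We add an *idle* node $\circ$ of cost $0$, and $K:=10^6|\mathcal V|$ *filler* nodes of cost $4L$. On these, $W$, $\kappa$ and $d$ vanish.

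**The game.** An action is a triple $(s,i,\tau)$ consisting of a *shutter state* $s\in\{0,1,2,3\}$, a node $i$, and a *sign* $\tau\in\{\pm1\}$. Let
$$P:=L^{10},\quad R:=2^{L^3},\quad \zeta:=L^{-6},\quad (c_s)_s:=(0,1,2,4L^3),\quad (g_s)_s:=(P,-4P,4P,R).$$
Let $\eta$ be a rational of $O(\log L)$ bits with $|\eta\ln2-1|\le\zeta/4$. The common payoff of $(s,i,\tau)$ against $(s',i',\tau')$ is
$$-c_s-c_{s'}-b_i-b_{i'}+W_{ii'}-g_s\kappa_{i'}-g_{s'}\kappa_i+\eta\tau\tau'+\tfrac14(\tau d_{i'}+\tau'd_i).\tag{3}$$
This defines a symmetric matrix $A$ with $O(|\mathcal V|)$ rows and entries of $O(L^3)$ bits. The marked actions are $a_\pm:=(0,\circ,\pm1)$.

Against any mixed strategy, (3) is a sum of functions of $s$, $i$ and $\tau$ separately. Hence at a symmetric QRE, $\mu$ is a product of a distribution $p$ on shutter states, a distribution $q$ on nodes, and a distribution on signs with mean $m\in(-1,1)$. With $\beta:=\lambda/\ln2$ and $\Lambda:=\lambda\eta$, the QRE equations become
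$$p_s\propto\pi_s:=2^{-\beta c_s-g_sY},\qquad Y:=\beta\langle\kappa,q\rangle,\tag{4}$$
$$q_i=q_\circ2^{-\beta b_i-\kappa_iG+h_i},\qquad G:=\beta\langle g,p\rangle,\quad h_i:=\beta(Wq)_i+\beta md_i/4,\tag{5}$$
$$\operatorname{artanh}m=\Lambda m+\lambda E/4,\qquad E:=q_{\mathsf u_1}-q_{\bar{\mathsf u}_1}.\tag{6}$$
For $i\in\mathcal V$ and $f\in\mathcal F$, define rescaled probabilities, signals and local times by
$$z_i:=\beta2^{\ell_i}q_i,\qquad S_k^f:=\sum_j\hat f_jz_{(k,j)},\qquad t_1:=12z_*,\qquad t_{k+1}:=S_k^\varphi.$$

The shutter term $G$ suppresses all of $\mathcal V$ except in a narrow window around $\beta=1$. State $3$ and the fillers keep this suppression stable when $\beta$ is tiny. Across the window, $t_1$ rises from about $0$ to about $12$ and falls again, so the formula is evaluated and the evaluation is then undone. In the middle of the window, $\Lambda$ crosses $1$ and the sign passes its own cusp. The answer, present in $E$ at that moment, decides on which side it passes.

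**Theorem 4.2 (The principal branch runs the schedule).** *The principal branch of the game (3) is the graph of an analytic map $\lambda\mapsto(\mu(\lambda),\mu(\lambda))$ on $[0,\infty)$, and all its points have margin $2^{-L^3}$. Along it:*

*(i) The vector $t$ is consistent, with $t_1=0$ at $\beta=0$ and $t_1\ge11$ at $\beta=1$.*

*(ii) Nodes that are free and fully awake have $z_i\ge2^{L/2}$. Nodes that are asleep or blocked have $z_i\le2^{-4L}$.*

*(iii) The probability of $a_\chi$ is at least $2/3$ for $\lambda\ge10$, and tends to $1$.*

## A Omitted Proofs of Section 2

**Proof of Lemma 2.1.** Write $\Sigma=\Sigma(\mu)$, and let $\langle\cdot,\cdot\rangle_\mu$ be the inner product of $\|\cdot\|_\mu$. For $f\in\mathbb R^N$ and $w\in T$,
$$\Sigma f\in T,\qquad \|\Sigma f\|_\mu^2=\operatorname{Var}_\mu f\le\|f\|_\infty^2,\qquad \langle w,\Sigma f\rangle_\mu=w^\top f.$$
Thus $M:=\lambda\Sigma A$ is self-adjoint on $T$, with norm at most $1-\gamma$.

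The Hessian of $\Phi^H$ on $T\times T$ is $2\langle v,Mw\rangle_\mu-\|v\|_\mu^2-\|w\|_\mu^2$, which is negative definite. The map $\mathcal M(v,w):=(Mw,Mv)$ contracts the norm $\|v\|_\mu+\|w\|_\mu$ on $T\times T$ by a factor $1-\gamma$. The linearization of (1) is $\mathcal M-I$, so its eigenvalues have negative real part.

Finally, $D\Psi=I-\mathcal M$ on $\mathbb R^{2N}$. As a map from $(\mathbb R^{2N},\|\cdot\|_1)$ to $T\times T$, the operator $\mathcal M$ has norm at most $\lambda\max|A_{aa'}|$. Since $\|v\|_1\le\|v\|_\mu$, the Neumann series gives the stated bound. ∎

## B Omitted Proofs of Section 4

**Proof of Lemma 4.1.** Suppose that a node of level $k$ is awake. Then $t_k>1$, so $\varphi(t_{k-1})>0$ if $k>1$. By downward induction,
$$t_l\in(2,8)\cup(9,\infty)\qquad\text{for all }l<k.$$
This gives (iv). It also shows that $\xi_{<k}$ is locally constant, which gives (iii). Moreover, for each $l<k$, the node $\mathsf v_l^{\xi_l}$ is fully awake and $\mathsf v_l^{1-\xi_l}$ is asleep.

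For (i), consider an edge with both ends awake. If $\mathsf r_k$ is awake, then $t_k\in(3,7)$ and $\xi_k=0$, so the conditions for $\mathsf r_k$ and $\mathsf f_{k+1}$ are complementary. So are those on $\mathsf r_k\mathsf u_k$ and on $\mathsf u_k\bar{\mathsf u}_k$. If $\mathsf f_k$ is free and $k\le n$, both values of $F_{k+1}(\xi_{<k},\cdot)$ vanish, so neither $\mathsf u_k$ nor $\mathsf f_{k+1}$ is free. A free clause node is violated by $\xi$, so $\mathsf f_{n+1}$ is not free and the variable nodes adjacent to the clause are asleep.

For (ii), we go through the nodes that can be blocked.

- For $\mathsf r_k$, we have $t_k\in(3,7)$, so $\xi_k=0$ and $t_{k+1}\ge11$. Take $\mathsf f_{k+1}$.
- For $\mathsf u_k$, we have $t_k>4$. Take $\mathsf r_k$ if $t_k\le6$, and $\bar{\mathsf u}_k$ otherwise.
- For $\bar{\mathsf u}_k$, we have $t_k>5$. Take $\mathsf u_k$.
- For $\mathsf f_k$ with $k\le n$, we have $t_k>10$, so $\xi_k=1$ and $t_{k+1}\ge11$. Both $\mathsf u_k$ and $\mathsf f_{k+1}$ are fully awake, and one is free because $F_k(\xi_{<k})=0$.
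- For a clause node, take $\mathsf v_l^{\xi_l}$ for a variable that satisfies the clause.
- For $\mathsf f_{n+1}$, all clause nodes are fully awake. Take a violated one. ∎

### B.1 Admissible equilibria

Call a symmetric QRE of the game (3) *admissible* if:

- **(A1)** $z_i\le2^{2L}$ for all $i\in\mathcal V$.
- **(A2)** $RY\le1$ if $\beta<1/c_3$.
- **(A3)** $z_i\le2^{-4L}$ for every node that is blocked at $t$.
- **(A4)** $\chi m\ge0$ if $\beta>1-\zeta$, and $\chi m\ge L^{-4}$ if $\beta>1+\zeta$.

We show that an admissible QRE satisfies strictly stronger inequalities and has a positive margin. It will follow that the principal branch cannot leave the admissible set.

All asymptotic notation refers to $L\to\infty$ and is uniform in the formula, in $\beta$ and in the QRE. We use $|\mathcal V|\le L$, $b_i=O(L^2)$, $|\omega_{ii'}|=O(L)$ and $1\le\kappa_i\le L$ on $\mathcal V$ without comment.

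We split the range of $\beta$ into three regimes: the *start* $\beta<1/c_3$, the *window* $|\beta-1|\le L^{-3}$, and the *closed* regime, which is everything else. By (5), for $i\in\mathcal V$,
$$z_i=\alpha_i2^{\ell_i-b_i+h_i},\qquad\text{where }\ \alpha_i:=\beta q_\circ2^{(1-\beta)b_i-\kappa_iG}.\tag{7}$$

**Lemma B.1 (Shutter).** *Assume (A1) and (A2).*

*(i) At the start, $G\ge\beta R/20$ and $\alpha_i=o(1)$.*

*(ii) In the closed regime, $\alpha_i\le2^{-\Omega((1+\beta)L^4)}$.*

*(iii) In the window, $\alpha_i=(1+o(1))2^{-\kappa_iG}$ and $-O(2^{-L})\le G\le O\big(P(\beta-1)^2+2^{-L}\big)$.*

*In particular, $\alpha_i\le1+o(1)$ and $2^\beta\alpha_i\le3$ for all $\beta$.*

*Proof.* By (A1), $\beta q_i\le2^{-2L}$ on $\mathcal V$. Hence $0\le Y\le L^22^{-2L}$ and $P^2Y=O(2^{-L})$. Therefore $Z:=\sum_s\pi_s$ lies in $[1/2,\,4+o(1)]$, and (4) gives
$$G=\frac\beta Z\Big(P(1-2^{1-\beta})^2+R\pi_3+O(2^{-L})\Big).$$

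At the start, (A2) gives $\pi_3\ge1/4$, so $G\ge\beta R/20$. Then $\alpha_i\le\beta2^{b_i-\beta R/20}\le20\cdot2^{b_i}/R=o(1)$.

In the closed regime, $G=\Omega(P/c_3)=\Omega(L^7)$ if $\beta\le1/2$. If $\beta\ge1/2$, then $G=\Omega(\beta PL^{-6})=\Omega(\beta L^4)$. Since $\alpha_i\le\beta2^{b_i-G}$, this proves (ii).

In the window, $R\pi_3\le2^{L^3-4\beta L^3}=O(2^{-L})$, which gives the bounds on $G$. Also $(1-\beta)b_i=O(1/L)$. Each of the $O(L)$ nodes other than $\circ$ has probability $O(2^{-2L})$, by (A1) on $\mathcal V$ and by (5) on the fillers. So $q_\circ=1-o(1)$, and (iii) follows. ∎

**Lemma B.2 (Clock).** *Assume (A1) and (A2). Then $z_i=O(\alpha_i)$ for clock nodes, $t_1=12\alpha_*(1+o(1))$, and*
$$|S_k^f-f(t_k)|\le1/50\qquad\text{for all }k\le n+1,\ f\in\mathcal F.$$
*In particular, $t$ is consistent. If $t_1>1$, then $\beta$ is in the window and $\alpha_i=1+o(1)$ for all $i\in\mathcal V\setminus\{*\}$.*

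*Proof.* We have
$$\beta(Wq)_i=\sum_{i'}\omega_{ii'}2^{\min\{\ell_i,\ell_{i'}\}-\ell_{i'}}z_{i'}.\tag{8}$$
By (A1), the terms with $\ell_{i'}>\ell_i$ total $O(L^22^{-2L})$. The clock nodes of level $k$ share one value of $\alpha_i$, which we denote $\alpha^{(k)}$. So (7) gives
$$z_*=\alpha_*(1+o(1)),\qquad z_{(k,j)}=\alpha^{(k)}2^{-jt_k}(1+o(1)).$$
Thus $t_1\in[0,13]$. Whenever $t_k\in[-1,13]$, we get $z_{(k,j)}=O(\alpha^{(k)})$ and, by (2),
$$|S_k^f-\alpha^{(k)}f(t_k)|\le1/100+o(1).\tag{9}$$

Suppose $t_1\le1$. Every $f\in\mathcal F$ vanishes on $(-\infty,1]$. Induction with (9) gives $|t_k|\le1$ and $|S_k^f|\le1/50$ for all $k$, as required.

Suppose $t_1>1$. Then $\alpha_*\ge1/13$, so $\beta$ is in the window and $2^{-LG}\ge1/14$. Hence $G\le4/L$, and $\alpha_i=1+o(1)$ for $i\ne*$. Now (9) gives the claim at level $k$ whenever $t_k\in[-1,13]$. The claim for $f=\varphi$ puts $t_{k+1}$ in the same interval, which completes the induction.

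Each estimate is relative to the actual value of $t_k$, so errors do not accumulate across levels. ∎

**Lemma B.3 (Logic).** *Assume (A1)–(A3). Every $i\in\mathcal V$ satisfies $z_i\le2^{1.25L}$ and $z_i\le\alpha_i2^{\beta+2L}$. Nodes that are free and fully awake have $z_i\ge2^{L/2}$. Nodes that are asleep or blocked have $z_i\le2^{-4.5L}$.*

*Proof.* Clock nodes are covered by Lemma B.2. For a logic node $i$ of level $k$, equations (7) and (8) give
$$z_i=\alpha_i2^{\beta md_i/4}\cdot2^{(6S_k^{\sigma_i}-5)L-\sum_{i'\sim i}z_{i'}},$$
where the sum is over adjacent logic nodes. Here $6S_k^{\sigma_i}$ is within $0.12$ of $6\sigma_i(t_k)$, and $\alpha_i2^\beta\le3$. This proves the two general upper bounds. It also gives $z_i\le3\cdot2^{-4.88L}$ for nodes that are asleep.

Let $i$ be free and fully awake. By Lemma 4.1(i), its neighbors are asleep or blocked, so (A3) gives $\sum_{i'\sim i}z_{i'}\le L2^{-4L}$. By Lemmas 4.1(iv) and B.2, $\beta$ is in the window and $\alpha_i=1+o(1)$. Hence $z_i=\Omega(2^{0.88L})$, which exceeds $2^{L/2}$.

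By Lemma 4.1(ii), a blocked node has such a neighbor. Its value of $z$ is therefore at most $2^{1.25L-2^{L/2}}\le2^{-4.5L}$. ∎

**Lemma B.4 (Feedback on the shutter).** *Assume (A1)–(A3). Then $RY\le1/2$ if $\beta\le1/c_3$. For all $\beta$,*
$$\Pi:=\beta^2\Big(\sum_sp_sg_s^2\Big)\Big(\sum_iq_i\kappa_i^2\Big)\le\frac1{400},\qquad (\beta+\beta^2)q_i=O(2^{-2L})\ \text{ for }i\in\mathcal V.$$

*Proof.* Note that $|g_s|\le R$.

At the start, $|h_i|\le\beta2^{O(L^2)}\le\beta R/40$. Put $u_i:=\kappa_i\beta R$. Lemma B.1(i) gives $h_i-\kappa_iG\le-u_i/40$ on $\mathcal V$. Each filler has probability at most $1/K$ and cost at most $b_i$, so (5) yields $q_i\le K^{-1}2^{-u_i/40}$. For $u\ge0$ we have $u2^{-u/40}\le22$ and $u^22^{-u/40}\le1900$. Hence
$$RY=\sum_{i\in\mathcal V}u_iq_i\le22\cdot10^{-6},\qquad \Pi\le\sum_{i\in\mathcal V}u_i^2q_i\le1900\cdot10^{-6}.$$

In the closed regime, which includes $\beta=1/c_3$, Lemmas B.1(ii) and B.3 give $\beta q_i\le z_i\le2^{-\Omega((1+\beta)L^4)}$. As $R=2^{L^3}$, both $RY$ and $\Pi$ are $o(1)$.

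In the window, $R^2p_3\le2\cdot2^{2L^3-4\beta L^3}\le1$. So $\Pi=O(P^2L^32^{-2L})=o(1)$.

The last assertion follows from (A1) if $\beta\le2$, and from the estimate in the closed regime otherwise. ∎

Put $\bar E:=q_{\mathsf u_1}+q_{\bar{\mathsf u}_1}$ and $\Theta:=(\Lambda+\lambda^2\bar E/8)(1-m^2)$.

**Lemma B.5 (Passing the cusp).** *At an admissible QRE, $\Theta\le1-2^{-L^3}$. If $|\beta-1|\le\zeta$, then $t_1\ge11$ and $\chi m>0$. If $\beta\ge1+\zeta$, then $\chi m\ge L^{-3}/2$ and*
$$\frac{\operatorname{artanh}m}{m}\ge\Lambda-O(2^{-L}).\tag{10}$$

*Proof.* For $0<|m|<1$, the power series of $\operatorname{artanh}$ gives
$$\frac{\operatorname{artanh}m}{m}\le1+\frac{m^2}{3(1-m^2)},\qquad\text{that is,}\qquad(1-m^2)\frac{\operatorname{artanh}m}{m}\le1-\frac23m^2.\tag{11}$$
By the choice of $\eta$, we have $\Lambda\le1-\zeta/2$ for $\beta\le1-\zeta$, and $\Lambda\ge1+\zeta/2$ for $\beta\ge1+\zeta$. By Lemma B.4, $(\lambda+\lambda^2)\bar E=O(2^{-2L})$.

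**Case 1:** $\beta\le1-\zeta$. Then $\Theta\le1-\zeta/2+O(2^{-2L})$.

**Case 2:** $|\beta-1|\le\zeta$. By Lemma B.1(iii), $|G|=O(L^{-2})$ and $\alpha_*=1+o(1)$. Hence $t_1\ge11$, and both $\mathsf u_1$ and $\bar{\mathsf u}_1$ are fully awake. Exactly one of them is free, and it is $\mathsf u_1$ if and only if $\chi=1$. Lemma B.3 gives
$$\chi E\ge\bar E/2\ge2^{-O(L^2)}.$$

Since $E\ne0$, equation (6) forces $m\ne0$. If $\beta>1-\zeta$, then $\chi m>0$ by (A4). If $\beta=1-\zeta$, then $\Lambda<1$, so $\operatorname{artanh}m-\Lambda m$ has the sign of $m$, and (6) again gives $\chi m>0$. As $\lambda<1$ in this case,
$$\frac{\operatorname{artanh}m}{m}=\Lambda+\frac{\lambda|E|}{4|m|}\ge\Lambda+\frac{\lambda^2\bar E}8.$$
By (11), $\Theta\le1-2m^2/3$. Moreover, $|m|\ge\tanh(\lambda|E|/4)\ge2^{-O(L^2)}$.

**Case 3:** $\beta\ge1+\zeta$. At $\beta=1+\zeta$, Case 2 gives $\chi m>0$ and (10). For larger $\beta$, (A4) gives $\chi m\ge L^{-4}$, and dividing (6) by $m$ gives (10).

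The right side of (10) is at least $1+\zeta/3$. So (11) yields $m^2\ge\zeta/2$, and hence $\chi m\ge L^{-3}/2$. Combining (10) and (11) gives $\Theta\le1-2m^2/3+O(2^{-L})\le1-\zeta/4$. ∎

**Lemma B.6 (Stability).** *Every admissible QRE has margin $2^{-L^3}$.*

*Proof.* Let $v\in T$, and let $v^1,v^2,v^3$ be its marginals on shutter states, nodes and signs. Let $\nu_1,\nu_2,\nu_3$ be their norms relative to the corresponding marginals of $\mu$.

The function $v/\mu$ has mean zero in $L^2(\mu)$. Its conditional expectations given $s$, given $i$ and given $\tau$ have norms $\nu_1,\nu_2,\nu_3$. They are its projections onto three subspaces of mean-zero functions, which are mutually orthogonal because $\mu$ is a product. Hence
$$\nu_1^2+\nu_2^2+\nu_3^2\le\|v\|_\mu^2.$$

Put $\Delta:=v^3_{+}-v^3_{-}$, so that $\nu_3^2=\Delta^2/(1-m^2)$. The costs in (3) cancel because $v\in T$, leaving
$$v^\top Av=(v^2)^\top Wv^2-2\langle g,v^1\rangle\langle\kappa,v^2\rangle+\eta\Delta^2+\tfrac12\Delta\langle d,v^2\rangle.$$
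We bound these terms in turn, using $\lambda\le\beta$. First,
$$\beta|W_{ii'}|\sqrt{q_iq_{i'}}=|\omega_{ii'}|\,2^{-|\ell_i-\ell_{i'}|/2}\sqrt{z_iz_{i'}}.$$
If $\ell_i\ne\ell_{i'}$, Lemma B.3 bounds this by $O(L2^{-0.75L})$. If $\ell_i=\ell_{i'}$ and $\omega_{ii'}\neq0$, then $ii'$ is an edge. One of its ends is asleep or blocked by Lemma 4.1(i), so the expression is at most $2^{-1.5L}$. This symmetric matrix therefore has row sums $o(1)$, and $\lambda|(v^2)^\top Wv^2|\le o(1)\nu_2^2$.

Second, Cauchy–Schwarz and Lemma B.4 give
$$2\lambda|\langle g,v^1\rangle\langle\kappa,v^2\rangle|\le2\sqrt\Pi\,\nu_1\nu_2\le(\nu_1^2+\nu_2^2)/20.$$

Third, $|\langle d,v^2\rangle|\le\sqrt{\bar E}\,\nu_2$, so
$$\lambda\big|\eta\Delta^2+\tfrac12\Delta\langle d,v^2\rangle\big|\le(\Lambda+\lambda^2\bar E/8)\Delta^2+\nu_2^2/2=\Theta\nu_3^2+\nu_2^2/2.$$

Altogether, $\lambda|v^\top Av|\le0.6(\nu_1^2+\nu_2^2)+\Theta\nu_3^2$. Lemma B.5 completes the proof. ∎

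### B.2 The principal branch

**Proof of Theorem 4.2.** Let $\mathcal K\subset\mathcal Q$ be the set of admissible QRE. It contains the unique QRE at $\lambda=0$, where $z$, $Y$ and $t$ all vanish.

*The set $\mathcal K$ is closed.* Symmetry, (A1), (A2) and (A4) are closed conditions. At a limit point of $\mathcal K$, the vector $t$ is therefore consistent by Lemma B.2. A node blocked there is blocked at all nearby points by Lemma 4.1(iii), so (A3) also passes to the limit.

*The set $\mathcal K$ is open in $\mathcal Q$.* Fix a point of $\mathcal K$. By Lemmas B.6 and 2.1 and the implicit function theorem, $\mathcal Q$ is locally the graph of an analytic function of $\lambda$. Exchanging the players preserves $\mathcal Q$, so local uniqueness makes these nearby QRE symmetric.

Conditions (A1), (A2) and (A4) persist nearby, because Lemmas B.3, B.4 and B.5 give strict inequalities, including at the threshold values $\beta=1/c_3$ and $\beta=1\pm\zeta$. For (A3), a node blocked at a sufficiently near point is not free at the fixed point, by Lemma 4.1(iii). It has $z_i\le2^{-4.5L}$ at the fixed point, and so $z_i\le2^{-4L}$ nearby.

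The projection $\mathcal K\to[0,\infty)$ is thus a proper local homeomorphism, and hence a covering map. Its fiber over $0$ is a single point, so $\mathcal K$ is the graph of an analytic map on $[0,\infty)$. Being connected, open and closed in $\mathcal Q$, it is the principal branch. The margin and parts (i) and (ii) follow from Lemmas B.2, B.3, B.5 and B.6.

For (iii), let $\lambda\ge10$, so that $\beta\ge10$. We treat the three factors of $\mu$.

- By (4), $p_s/p_0\le2^{-\beta+5PY}$ for $s\ge1$. Hence $p_0\ge0.99$, and $p_0\to1$ as $\beta\to\infty$.
- We have $q_i\le2^{-2L}/\beta$ on $\mathcal V$, and $q_i\le2^{-4\beta L}$ on the fillers. Hence $q_\circ\ge0.99$ and $q_\circ\to1$.
- By (10) and (11), $m^2/(3(1-m^2))\ge\Lambda-1-o(1)\ge8$. Hence $\chi m\ge0.97$ and $\chi m\to1$.

The probability of $a_\chi$ is $p_0q_\circ(1+\chi m)/2$, which proves (iii). ∎

## C Omitted Proofs of Section 3

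**Proof of Theorem 3.1.** Put the formula in the form of Section 4, adding dummy variables where needed. The matrix (3) is computable in polynomial time. Against $(0,\circ,\tau')$, the action $(s,i,\tau)$ earns
$$-c_s-b_i-P\kappa_i+\eta\tau\tau'+\tau'd_i/4.$$
This is uniquely maximized at $(0,\circ,\tau')$, so both marked profiles are strict equilibria. Everything else is Theorem 4.2. ∎

**Proof of Corollary 3.2.** The entries of (3) have magnitude at most $2^{2L^3}$. By Theorem 4.2 and Lemma 2.1, these games satisfy the promise with $\bar\lambda=10$ and $\Gamma=2^{4L^3}$. This proves hardness.

For membership, write $X(\lambda)$ for the branch and use $\ell_1$ norms. Choose $C\ge\max\{2,\Gamma\}$ that bounds the first and second derivatives of $\Psi$ for $\lambda\le\bar\lambda$, at all points within distance $1$ of the set of profiles. Such a $C$ can be computed with polynomially many bits. By implicit differentiation, $X$ is $C^2$-Lipschitz on $[0,\bar\lambda]$.

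Let $r:=1/(4C^2)$. Within distance $r$ of $X(\lambda)$ we have $\|D\Psi^{-1}\|\le2C$, so one Newton step lands within $C^2r^2=r/4$ of $X(\lambda)$. Compute this step to accuracy $r/4$, which needs polynomial precision, and increase $\lambda$ by $r/(2C^2)$. The stored point is again within $r$ of the branch.

Starting from the uniform profile, we reach $\bar\lambda$ while storing only the current point and the current value of $\lambda$. As $r\le1/16$, comparing the stored probability of $a$ with $1/2$ answers the question. ∎

**Proof of Theorem 3.3.** Apply the construction with $n$ variables and a single clause, so that $|\mathcal V|=O(n)$. Along the branch, each $t_k$ is a continuous function of $\beta$. Call an interval of $\beta$ a *$k$-sweep* if $t_k\le1$ at one endpoint and $t_k\ge11$ at the other. By Theorem 4.2(i), $[0,1]$ is a $1$-sweep.

A $k$-sweep contains four points, in monotone order, at which $t_k$ equals $1$, $5$, $8.5$ and $11$. By consistency, $t_{k+1}$ is alternately at most $1$ and at least $11$ at these points. So every $k$-sweep contains three $(k+1)$-sweeps with disjoint interiors. Consequently there are $3^{n-1}$ $n$-sweeps with disjoint interiors.

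In each of them, Theorem 4.2(ii) gives $q_{\mathsf v_n^0}>q_{\mathsf v_n^1}$ where $t_n=5$, and the reverse inequality where $t_n=11$. Since $\mu$ is a product, the actions $(0,\mathsf v_n^0,+1)$ and $(0,\mathsf v_n^1,+1)$ change order in every one of these sweeps. ∎

**Proof of Corollary 3.4.** Write $a^*=a_\chi$. By strictness, there are $r,\delta>0$ with the following property. On
$$U:=\{(x,y):x_{a^*},y_{a^*}\ge1-r\},$$
the action $a^*$ earns at least $\delta$ more than any other action, for both players and in all sufficiently close games. Choose $D_0$ with $N\exp(-D_0)<r$. Then choose $\lambda_1>D_0/\delta$ so large that $\ln(\mu_{a^*}(\lambda_1)/\mu_a(\lambda_1))>D_0$ for all $a\ne a^*$.

(i) For $\lambda\ge\lambda_1$, the logit response maps $U$ into its relative interior, with derivative $O(\lambda\exp(-\lambda\delta))$. Enlarging $\lambda_1$ makes it a contraction of $U$ for all $\lambda\ge\lambda_1$, uniformly over nearby games. Each such game then has a unique QRE in $U$ for these $\lambda$. This QRE has invertible $D\Psi$ and tends to $(a^*,a^*)$.

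On the compact interval $[0,\lambda_1]$, the implicit function theorem continues our branch to all sufficiently close games, with $D\Psi$ invertible and with endpoint in $U$. The two pieces join into a graph that is open and closed in the QRE set of the perturbed game. It is therefore the principal branch of that game.

(ii) We use the following form of the theorem of Tikhonov (1952). Let $f(\lambda,X)$ be a smooth vector field. Let $X(\lambda)$, for $0\le\lambda\le\lambda_1$, be a smooth curve of rest points whose linearizations have spectrum in the open left half-plane. Let $X_0$ lie in the basin of $X(0)$ for $f(0,\cdot)$. If $\lambda$ grows from $0$ at speed $\varepsilon$, then the state reached from $X_0$ when $\lambda=\lambda_1$ tends to $X(\lambda_1)$ as $\varepsilon\to0$.

In the coordinates $D_a:=\ln(x_{a^*}/x_a)$, the dynamics (1) read
$$\dot D_a=\lambda\big((Ay)_{a^*}-(Ay)_a\big)-D_a,$$
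and likewise for the second player. At $\lambda=0$, the uniform profile attracts every interior point. By Lemma 2.1, Tikhonov's theorem applies to the principal branch. So for small $\varepsilon$, all these coordinates exceed $D_0$ when $\lambda$ reaches $\lambda_1$.

As long as they are all at least $D_0$, play lies in $U$ and $\dot D_a\ge\lambda\delta-D_a$. Since $\lambda\delta>D_0$, this region is forward invariant. Since $\lambda\to\infty$, every coordinate tends to infinity, and play converges to $(a^*,a^*)$. ∎
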